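\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\tS}{\widetilde S}
\newcommand{\tp}{\tilde p}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Transversality and finiteness of CR mappings]{Transversality and finiteness of\\ smooth CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt and Rothschild proved that a CR mapping between generic submanifolds of $\bC^N$ of the same dimension is CR transversal if the target is of finite type and the Taylor series of the mapping is finite. We remove the hypothesis on the Taylor series, in every codimension: it is enough that the fibers be totally disconnected, and finiteness of the Taylor series becomes a conclusion. Finite type is replaced by minimality of the target, or by openness of a CR orbit in the source. We also treat compact fibers, and obtain the Hopf lemma for proper holomorphic mappings, smooth up to the boundary, between arbitrary smoothly bounded domains. An example shows that some condition on the fibers is needed.
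\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the transversality of a smooth CR mapping between generic submanifolds of complex space, when nothing is assumed about its Taylor series. Our main result derives transversality from a topological condition on the fibers. We also give a version for manifolds that are not minimal, and an application to proper holomorphic mappings.

We first fix some terminology. Smooth means $C^\infty$. A smooth real submanifold $M\subset\bC^N$ is {\it generic} if $T_xM+iT_xM=\bC^N$ for all $x\in M$. The complex rank $n$ of the bundle $T^cM=TM\cap iTM$ is its {\it CR dimension}; we assume $n\geq1$. A smooth CR mapping $f\colon M\to\tM$ between generic submanifolds induces the {\it normal map}
$$
\nu_x\colon T_xM/T^c_xM\to T_{f(x)}\tM/T^c_{f(x)}\tM,
$$
and $f$ is {\it CR transversal} at $p$ if $\nu_p$ is onto. The Taylor series of $f$ at $p$ is given by a formal holomorphic mapping $\hat f$. We call $f$ {\it finite} at $p$ if the components of $\hat f-f(p)$ generate an ideal of finite codimension, and denote this codimension by $\mult_pf$. We call $f$ {\it light} if all its fibers are totally disconnected. Every finite-to-one mapping is light.

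A submanifold $S\subset M$ will be called {\it invariant} if $T^c_xM\subset T_xS$ for all $x\in S$. The manifold $M$ is {\it minimal} at $p$ if every invariant submanifold through $p$ has the dimension of $M$. The {\it CR orbit} of $p$ is the set of points reached from $p$ by following finitely many integral curves of smooth sections of $T^cM$. Finite type at $p$, in the sense of Kohn and Bloom--Graham, implies minimality at $p$, which implies that the orbit of $p$ is open. For smooth manifolds neither implication can be reversed.

\begin{Thm}\label{t:main}
Let $M,\tM\subset\bC^N$ be smooth generic submanifolds of the same dimension, $f\colon M\to\tM$ a light smooth CR mapping, and $p\in M$. Assume that $\tM$ is minimal at $f(p)$, or that the CR orbit of $p$ is open in $M$. Then $f$ is CR transversal and finite at $p$. Moreover, almost every point of $\tM$ near $f(p)$ has exactly $\mult_pf$ preimages near $p$.
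\end{Thm}

Ebenfelt and Rothschild \cite{ER06} proved CR transversality when $\tM$ is of finite type at $f(p)$ and $f$ is finite at $p$. The hypersurface case is due to Baouendi and Rothschild \cite{BR90}. A mapping that is finite at $p$ is light near $p$ (see Section \ref{s:prel}), so Theorem \ref{t:main} contains this result. Ebenfelt and Son \cite{ES12} showed that it suffices to have $M$ of finite type at $p$ and $\Jac\hat f\not\equiv0$, where $\Jac$ denotes the complex Jacobian determinant. These theorems are proved in the formal category. They give no information when the Jacobian is {\it flat} at $p$, that is, vanishes there to infinite order, and a light smooth mapping can itself be flat. Excluding this is the main part of our work.

Theorem \ref{t:main} will be derived from a statement with no hypothesis on the type or the codimension of the manifolds. The {\it local orbit} at $p$ is the germ at $p$ of an invariant submanifold of least dimension.

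\begin{Thm}\label{t:orbit}
Let $M\subset\bC^N$ and $\tM\subset\bC^{\widetilde N}$ be smooth generic submanifolds of the same CR dimension $n$, and $f\colon M\to\tM$ a light smooth CR mapping. Then the following hold.
\smallskip

{\rm (a)} For every $p\in M$, the local orbits $S$ at $p$ and $\tS$ at $f(p)$ have the same dimension. The mapping $f$ sends $S$ onto $\tS$, and $f\colon S\to\tS$ is CR transversal and finite at $p$.
\smallskip

{\rm (b)} On every CR orbit $\mathcal O$ of $M$, the rank of the normal map is constant and at least $\dim\mathcal O-2n$.
\end{Thm}

The proof rests on the next result, which involves a single fiber.

\begin{Thm}\label{t:compact}
Let $M,\tM\subset\bC^N$ be smooth generic submanifolds of the same dimension, $f\colon M\to\tM$ a smooth CR mapping, and $K$ a compact connected component of a fiber of $f$. Assume that $M$ is minimal at each point of $K$, and that $\Jac f$ does not vanish identically on any neighborhood of $K$. Then $K$ is a single point, at which $f$ is CR transversal and finite.
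\end{Thm}

In view of \cite{ES12}, one might expect transversality to hold without the compactness of $K$. This is false, already for hypersurfaces of finite type in $\bC^3$; see Example \ref{ex:main}.

For hypersurfaces, Hopf lemmas with no hypothesis on the Taylor series were obtained by Forn\ae ss \cite{Fo78} in the pseudoconvex case, and by Baouendi and Rothschild \cite{BR93} for minimally convex targets. The result closest to Theorem \ref{t:compact} is that of Baouendi, Huang and Rothschild \cite[Theorem 1]{BHR95}, in which a fiber is compact and $M$ is an essentially finite hypersurface. For real-analytic hypersurfaces, see Huang and Pan \cite{HP96}, and also Pan \cite{Pa95}, who characterized finite multiplicity by finiteness of the fiber when the hypersurfaces are essentially finite and the target contains no complex curves. In higher codimension, the normal rank and its behavior along CR orbits were studied by Chirka and Rea \cite{CR94}, \cite{CR98}; see also Baracco \cite{Ba08}. We claim no novelty for CR homeomorphisms, nor for the constancy of the normal rank where $df$ maps $T^cM$ onto $T^c\tM$. Our concern is with mappings that may branch. For the different problem of mappings into hyperquadrics of larger dimension, see Huang, Zhang and Zhu \cite{HZZ26}.

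Our method also removes the hypothesis of essential finiteness from \cite[Theorem 2]{BHR95}.

\begin{Thm}\label{t:domain}
Let $\Omega,\widetilde\Omega\subset\bC^N$, $N\geq2$, be bounded domains with smooth boundaries, and let $F\colon\Omega\to\widetilde\Omega$ be a proper holomorphic mapping, smooth up to the boundary. Then $F|_{\partial\Omega}$ is CR transversal and finite at every point. If $F$ is biholomorphic, then it is a diffeomorphism of the closures.
\end{Thm}

Our main tool is Tumanov's theory of analytic discs \cite{Tu88}, \cite{BRT94}. We also borrow three ideas. The comparison of the defect of a disc with that of its image comes from \cite{BR93}. Symmetric functions of the inverse branches are used in \cite{BHR95} and \cite{Pa95}. The divisibility of the Jacobian by the determinant of the normal map is the starting point of \cite{ES12}. The arguments of \cite{BHR95} and \cite{Pa95} depend on a dichotomy, special to hypersurfaces, between minimal convexity and extension to a full neighborhood. We work instead on balls of radius comparable to $t$, at distance $O(t)$ from $p$ and $f(p)$, and recover properties of $\hat f$ as $t\to0$.

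Section \ref{s:prel} contains preliminary material. Theorems \ref{t:compact}, \ref{t:orbit} and \ref{t:domain} are proved in Sections \ref{s:compact}, \ref{s:orbit} and \ref{s:appl}, respectively. In Section \ref{s:last} we deduce Theorem \ref{t:main}, and give examples and two questions.

\section{Jacobians, CR orbits, and analytic discs}\label{s:prel}

We refer to \cite{BER99} for background. If $u$ is a smooth CR function on a generic $M\subset\bC^N$, then $du=\sum_j\partial_ju\,dZ_j$ for unique smooth CR functions $\partial_ju$. When working at a point $p$, we translate so that $p=0$ and $f(p)=0$. Put $\hat u=\sum_\kappa\partial^\kappa u(0)Z^\kappa/\kappa!$, and let $\hat u_l$ be the part of degree $\leq l$. Then $u-\hat u_l=O(|Z|^{l+1})$ on $M$, and $u$ is flat at $0$ exactly when $\hat u=0$. The matrix $f'=(\partial_jf_i)$ is the complex linear extension of $df$.

Suppose that $m=\mult_0f<\infty$. Then the ideal of $\hat f$ contains $\mathfrak m^m$, where $\mathfrak m$ is the maximal ideal. Hence $|f(Z)|\geq c|Z|^m$ on $M$ near $0$, so $0$ is isolated in its fiber. For $q$ near $0$, the corresponding ideal $I_q$ satisfies $\operatorname{codim}(I_q+\mathfrak m^{m+1})\leq m$ by semicontinuity, and so $\mathfrak m^m\subset I_q$ by Nakayama's lemma. Thus $f$ has discrete fibers near $0$.

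Let $M,\tM\subset\bC^N$ have the same dimension, and write $J=\Jac f=\det f'$. A local complex frame of $T^cM$, followed by a real frame of a complement in $TM$, is a complex frame of $\bC^N$. In such frames for $M$ and $\tM$, the matrix of $f'$ is block triangular. Its diagonal blocks are the complex matrix $b$ of $df|_{T^cM}$ and the real matrix $a$ of the normal map. Therefore, locally,
\begin{equation}\label{e:factor}
J=\alpha\beta,\qquad\alpha=\det a,
\end{equation}
where $\alpha$ is real and $\beta$ is a nonvanishing smooth multiple of $\det b$. The real Jacobian of $f\colon M\to\tM$ is $\alpha|\det b|^2$. So $f$ is CR transversal exactly where $\alpha\neq0$, and its regular points are exactly those where $J\neq0$.

We shall use the following standard facts. The {\it orbit of $p$ in $U$} means its CR orbit in the open subset $U\subset M$.
\smallskip

(F1) CR orbits are immersed invariant submanifolds \cite{Su73}. Hence, if $M$ is minimal at $p$, the orbit of $p$ in any open neighborhood is open.
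\smallskip

(F2) An invariant submanifold $S$ has $T^cS=T^cM|_S$. Near any $p\in S$, a complex linear projection onto $T_pS+iT_pS$ identifies it with a generic submanifold of that space. This is how Theorem \ref{t:orbit}(a) is to be read. The local orbit at $p$ is minimal at $p$. A curve tangent to $T^cM$ that starts in $S$ stays in $S$ as long as it stays in an open set in which $S$ is closed. See \cite[Chapters I and III]{BER99}.
\smallskip

(F3) The support of a continuous CR function is a union of CR orbits \cite[Chapter II]{Tr92}.
\smallskip

(F4) Every open neighborhood $U$ of $p$ contains an open neighborhood $U_1\Subset U$ on which each continuous CR function on $U$ is a uniform limit of holomorphic polynomials \cite{BT81}. We call $U_1$ an {\it approximation neighborhood} for $U$.
\smallskip

(F5) If $K$ is a compact component of a fiber $f^{-1}(\tp)$ of a continuous mapping between manifolds, then there are arbitrarily small open neighborhoods $U$ of $K$ and $V$ of $\tp$, with $V$ connected, such that $f\colon U\to V$ is proper. Indeed, a compact component of a locally compact Hausdorff space has a basis of compact open neighborhoods. So $K$ has small relatively compact neighborhoods $U_0$ with $\tp\notin f(\partial U_0)$. Take $V$ disjoint from $f(\partial U_0)$ and $U=U_0\cap f^{-1}(V)$.
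\smallskip

Let $\Delta$ be the unit disc. A {\it disc attached to $M$} is a mapping $A\in C^{1,1/2}(\overline\Delta,\bC^N)$, holomorphic in $\Delta$, with $A(\partial\Delta)\subset M$. A {\it lift} of $A$ is a mapping $\omega\in C^{0,1/2}(\overline\Delta,(\bC^N)^*)$, holomorphic in $\Delta$, such that $\omega(\zeta)$ is real on $T_{A(\zeta)}M$ for $|\zeta|=1$. The disc has {\it defect zero} if its only lift is $0$.

\begin{Thm}[\cite{Tu88}, \cite{BRT94}; see {\cite[Chapters VI and VIII]{BER99}}]\label{t:tum}
Let $M$ be a smooth generic submanifold through $0$. The attached discs of sufficiently small norm form a Banach manifold $\mathcal A$, and $A\mapsto A(1)$ is a submersion $\mathcal A\to M$. Let $\mathcal A_0$ be its fiber over $0$. For a disc in $\mathcal A_0$, the following are equivalent.
\smallskip

{\rm (i)} It has defect zero.

{\rm (ii)} The mapping $\mathcal A_0\ni A\mapsto A(-1)\in M$ is a submersion there.

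{\rm (iii)} The mapping $\mathcal A_0\ni A\mapsto iA'(1)\in T_0M$ is a submersion there.
\smallskip

\noindent If $M$ is minimal at $0$, then $\mathcal A_0$ contains discs of defect zero with arbitrarily small norm.
\end{Thm}

We need a quantitative form of Tumanov's extension theorem. Write $B(x,r)$ for an open ball in $\bC^N$. The vector $v$ below is allowed to be tangent to $M$, or zero.

\begin{Lem}\label{l:cone}
Let $A\in\mathcal A_0$ have defect zero and boundary in an open set $U_1\subset M$. Put $v=-A'(1)$. There are $c,C,t_0>0$ with the following property. For $0<t<t_0$ and $Z\in B_t:=B(tv,ct)$, there is a disc $A_{Z,t}$ attached to $U_1$ such that
\begin{equation}\label{e:cone}
A_{Z,t}(1-t)=Z,\qquad|A_{Z,t}(\zeta)|\leq C|1+t-\zeta|\quad(|\zeta|\leq1).
\end{equation}
\end{Lem}

\begin{proof}
By Theorem \ref{t:tum}, the mapping $\mathcal A\to TM$ that records the value and the tangential derivative at $1$ is a submersion at $A$. Put $\eta_0=iA'(1)$. A local section gives a bounded continuous family of discs $A^{x,\eta}$ attached to $U_1$, for $(x,\eta)\in TM$ near $(0,\eta_0)$, with $A^{x,\eta}(1)=x$ and
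$$
A^{x,\eta}(1-t)=x+it\eta+O(t^{3/2}).
$$
Let $E$ be a real complement of $T^c_0M$ in $T_0M$, so that $\bC^N=T_0M\oplus iE$. Let $\psi\colon(T_0M,0)\to(M,0)$ be a parametrization with $d\psi_0=\mathrm{id}$. Fix a small $c$. For $\xi\in T_0M$ and $\lambda\in E$ with $|\xi+i\lambda|\leq2c$, take $x=\psi(t\xi)$ and $\eta=d\psi_{t\xi}(\eta_0+\lambda)$. Then, uniformly,
$$
t^{-1}A^{x,\eta}(1-t)=v+\xi+i\lambda+O(t^{1/2}).
$$
By Brouwer's theorem, the left side takes every value in $B(v,c)$ when $t$ is small. Finally, $|A^{x,\eta}(\zeta)|\leq C(t+|1-\zeta|)\leq2C|1+t-\zeta|$.
\end{proof}

Suppose in addition that $U_1$ is an approximation neighborhood for $U$, and let $\Gamma$ be the connected open set $\bigcup_{0<t<t_0}B_t$. By the maximum principle, polynomials converging uniformly on $U_1$ converge uniformly on $\Gamma$. So each continuous CR function $u$ on $U$ determines a holomorphic function $u^e$ on $\Gamma$. The assignment $u\mapsto u^e$ is an algebra homomorphism that fixes entire functions, and $|u^e|\leq\sup_{U_1}|u|$. For any disc attached to $U_1$, the boundary values of $u$ extend holomorphically to $\Delta$, and this extension agrees with $u^e$ at the points mapped into $\Gamma$. If $\mu_t$ is harmonic measure on $\partial\Delta$ at $1-t$, it follows that
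\begin{equation}\label{e:jensen}
\log|u^e(Z)|\leq\int\log|u\circ A_{Z,t}|\,d\mu_t,\qquad Z\in B_t.
\end{equation}
For smooth $u$, apply this to $u-\hat u_l$. Since $\int\log|1+t-\zeta|\,d\mu_t=\log2t$, we obtain from \eqref{e:cone} that
\begin{equation}\label{e:asym}
\sup_{B_t}|u^e-\hat u_l|=O(t^{l+1})\quad\text{for every }l.
\end{equation}

\section{CR transversality of mappings with a compact fiber}\label{s:compact}

In this section we prove Theorem \ref{t:compact}. Throughout, $M,\tM\subset\bC^N$ have the same dimension, and $f\colon M\to\tM$ is a smooth CR mapping. The following property links the fibers of $f$ to its Taylor series.

\begin{Def}\label{d:int}
Let $p=f(p)=0$, and let $K\subset\bC^N$ be a compact set containing $0$. We say that $f$ is {\it integral at $p$ relative to $K$} if there are $v\in\bC^N$, numbers $c,\tilde c,t_0>0$, and an integer $k\geq1$ for which (I1) and (I2) below hold. Here $\tilde v=f'(0)v$, $B_t=B(tv,ct)$, $\widetilde B_t=B(t\tilde v,\tilde ct)$, and $\Gamma,\widetilde\Gamma$ are the unions of these balls over $0<t<t_0$.
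\smallskip

(I1) There is a holomorphic mapping $F\colon\Gamma\to\bC^N$ such that $F(B_t)\subset B(t\tilde v,\tilde ct/2)$ and $\sup_{B_t}|F-\hat f_l|=O(t^{l+1})$ for every $l$.
\smallskip

(I2) For every entire function $g$, there are holomorphic functions $\sigma_0=1,\sigma_1,\dots,\sigma_k$ on $\widetilde\Gamma$ with
\begin{equation}\label{e:int}
\sum_{i=0}^k(\sigma_i\circ F)\,g^{k-i}=0\ \text{ on }\Gamma,\qquad
\limsup_{t\to0}\,\sup_{\widetilde B_t}|\sigma_i|\leq\binom ki\max_K|g|^i.
\end{equation}
\end{Def}

Call $p\in K$ an {\it exposed point} of $K$ if $K$ lies in a closed ball whose boundary contains $p$. Every nonempty compact set has one.

\begin{Lem}\label{l:int}
Let $f$ be integral at $p$ relative to $K$.
\smallskip

{\rm (a)} The Jacobian $J$ is not flat at $p$.

{\rm (b)} If $p$ is an exposed point of $K$, then $f$ is finite at $p$.
\end{Lem}

\begin{proof}
(a) Apply (I2) to $g=Z_j$, and put $P_j(X)=\sum_i\sigma_i(F(tv))X^{k-i}$. The gradients of the $\sigma_i$ are $O(1/t)$ on $B(t\tilde v,\tilde ct/2)$. Hence \eqref{e:int} gives
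$$
|P_j(Z_j)|\leq Ct^{-1}|F(Z)-F(tv)|,\qquad Z\in B_t.
$$
Put $c_1=c/(3\sqrt N)$. Choose $r_j\in[c_1t,2c_1t]$ so that the circle $|X-tv_j|=r_j$ has distance at least $c_1t/(2k+2)$ from the $k$ roots of $P_j$. Let $\Pi\subset B(tv,2ct/3)$ be the polydisc with center $tv$ and radii $r_j$. On $\partial\Pi$ we have $|F-F(tv)|\geq c_2t^{k+1}$, with $c_2>0$ independent of $t$.

Thus the part of $\Pi$ lying over the ball $B(F(tv),c_2t^{k+1})$ is mapped to this ball properly, and therefore onto it. Comparing volumes, we get $\sup_\Pi|\det F'|\geq c_3t^{Nk}$ with $c_3>0$. If $J$ were flat, then $\Jac\hat f=0$, and (I1) with the Cauchy estimates would give $\sup_\Pi|\det F'|=O(t^l)$ for every $l$. This proves (a).

(b) Suppose that $\hat f$ is not finite. Then there is a nonzero formal curve $\gamma\in(s\bC[[s]])^N$ with $\hat f\circ\gamma=0$; see \cite[Lemma 3.32]{BER00}. By (I1) and the Cauchy estimates, $\partial^\kappa F(tv)=\partial^\kappa\hat f(0)+O(t)$ for every $\kappa$. So we have an identity of formal series in $s$,
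\begin{equation}\label{e:ht}
F(tv+\gamma(s))=F(tv)+t\,h_t(s),
\end{equation}
where $h_t(0)=0$ and each coefficient of $h_t$ is bounded as $t\to0$.

We claim that $u\circ\gamma=0$ for every polynomial $u$ with $u(0)=0$ and $\re u\leq0$ on $K$. Apply (I2) to $g=e^{\lambda u}$, $\lambda>0$. For $t$ small, depending on $\lambda$, the functions $y\mapsto\sigma_i(F(tv)+ty)$ are bounded by $2^k+1$ on $|y|<\tilde c/2$. By \eqref{e:ht}, each coefficient of $\sigma_i(F(tv+\gamma(s)))$ then has a bound independent of both $t$ and $\lambda$. Substitute $Z=tv+\gamma(s)$ in \eqref{e:int}, and let $t\to0$ along a sequence for which all coefficients converge. We obtain
$$
\sum_{i=0}^kc_{\lambda,i}(s)\,e^{(k-i)\lambda u(\gamma(s))}=0,\qquad c_{\lambda,0}=1,
$$
where each coefficient of $c_{\lambda,i}\in\bC[[s]]$ is bounded independently of $\lambda$.

Suppose that $u\circ\gamma=\theta s^\ell+\cdots$ with $\theta\neq0$; here $\ell\geq1$. Replace $s$ by $\lambda^{-1/\ell}s$ and let $\lambda\to\infty$ along a suitable sequence. The series $c_{\lambda,i}(\lambda^{-1/\ell}s)$ tend to constants, and $\lambda u(\gamma(\lambda^{-1/\ell}s))$ tends to $\theta s^\ell$. So the nonconstant series $e^{\theta s^\ell}$ is a root of a monic polynomial with complex coefficients. This is impossible in the integral domain $\bC[[s]]$, and the claim follows.

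Since $0$ is exposed, there is $\xi\in\bC^N$ with $|Z+\xi|\leq|\xi|$ on $K$. With $u_0=2\sum_j\bar\xi_jZ_j$, this says that $\re u_0+|Z|^2\leq0$ on $K$. The claim applies to $u_0$ and to each $u_0+Z_j^2$. Hence $\gamma_j^2=0$ for all $j$, a contradiction.
\end{proof}

We now show that proper mappings are integral at minimal points.

\begin{Pro}\label{p:proper}
Let $U\subset M$ and $V\subset\tM$ be oriented open sets, with $V$ connected, such that $f\colon U\to V$ is proper. Assume that the regular points of $f$ are dense in $U$, and that $f$ preserves orientation at each of them. If $M$ is minimal at $p\in U$, then $f$ is integral at $p$ relative to $K=U\cap f^{-1}(f(p))$.
\end{Pro}

\begin{proof}
We restrict $f$ to $U$. The set $V_0\subset V$ of regular values is open and of full measure, and $f^{-1}(V_0)$ is dense in $U$. Each $y\in V_0$ has exactly $k$ preimages $x_1(y),\dots,x_k(y)$, where $k\geq1$ is the degree of $f$.
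\smallskip

{\it Step 1: symmetric functions.} For a smooth CR function $u$ on $U$, the trace $f_*u=\sum_iu(x_i(\cdot))$ is smooth on $V_0$ and locally bounded on $V$. It is CR on $V$ in the sense of distributions. Indeed, write $dZ=dZ_1\wedge\dots\wedge dZ_N$, and let $\psi$ be a smooth $(n-1)$-form with compact support in $V$. Since $uJ$ is CR and $f^*\psi$ has compact support,
$$
\int_V(f_*u)\,d\psi\wedge dZ=\int_UuJ\,d(f^*\psi)\wedge dZ=0.
$$
Products of locally bounded CR functions are CR. To see this, mollify them in a chart: by Friedrichs' lemma, a CR vector field applied to the mollifications tends to $0$ in $L^2_{\rm loc}$. So the algebra $\mathcal R$ generated by the traces consists of locally bounded CR functions. By Newton's identities, it contains the elementary symmetric functions of $u(x_1),\dots,u(x_k)$. In particular it contains
$$
D=J(x_1)\cdots J(x_k),
$$
which has no zeros in $V_0$.

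We claim that $D(y_j)\to0$ whenever $V_0\ni y_j\to y\in V\setminus V_0$. Otherwise, along a subsequence, the $k$ preimages of $y_j$ converge to regular points. These limits are distinct, since $f$ is injective near a regular point. The point $y$ also has a critical preimage $x_0$. If $x\in f^{-1}(V_0)$ is close to $x_0$, then $f(x)$ has at least $k+1$ preimages, a contradiction. Consequently, for each $\sigma\in\mathcal R$, the function $D\sigma$, extended by zero off $V_0$, is a continuous CR function on $V$.
\smallskip

{\it Step 2: a pair of discs.} Let $p=f(p)=0$. Choose approximation neighborhoods $U_1$ for $U$ and $V_1$ for $V$ at these points, with $f(U_1)\subset V_1$. By Theorem \ref{t:tum}, there is an arbitrarily small disc $A\in\mathcal A_0$ of defect zero attached to $U_1$. By (ii) of that theorem we may perturb $A$, keeping defect zero, so that $A(-1)\in f^{-1}(V_0)$. Then
\begin{equation}\label{e:nonzero}
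D\circ f\circ A\not\equiv0,\qquad J\circ A\not\equiv0\qquad\text{on }\partial\Delta.
\end{equation}
By (F4), $f\circ A$ and $f'\circ A$ extend holomorphically from $\partial\Delta$ to $\Delta$. The first extension is a disc $\widetilde A$ attached to $V_1$, of norm $O(\|A\|)$, with $\widetilde A(1)=0$. If $\omega$ is a lift of $\widetilde A$, then $\omega\cdot(f'\circ A)$ is a lift of $A$, and so vanishes. By \eqref{e:nonzero}, $\omega=0$. Thus $\widetilde A$ has defect zero.

Apply Lemma \ref{l:cone} to both discs, with $v=-A'(1)$ and $\tilde v=-\widetilde A'(1)=f'(0)v$. We obtain $\Gamma$ and $\widetilde\Gamma$. By \eqref{e:asym}, $F=f^e$ satisfies (I1) after $c$ and $t_0$ are decreased. For a continuous CR function $u$ on $V$, polynomial approximation gives $(u\circ f)^e=u^e\circ F$. Since $A(1-t)\in B_t$ for small $t$, \eqref{e:nonzero} shows that $D^e\circ F\not\equiv0$ on $\Gamma$. In particular $D^e\not\equiv0$ on $\widetilde\Gamma$.
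\smallskip

{\it Step 3: extension of $\mathcal R$.} For $\sigma\in\mathcal R$, put $\sigma^e=(D\sigma)^e/D^e$, a meromorphic function on $\widetilde\Gamma$. From $(D\sigma)^j=D^{j-1}(D\sigma^j)$ we get $D^e(\sigma^e)^j=(D\sigma^j)^e$ for all $j\geq1$. Let $\chi(r)$ be the supremum of $|\sigma(y)|$ over $y\in V_0\cap V_1$ with $|y|\leq r$. By \eqref{e:cone} and \eqref{e:jensen}, for $Z\in\widetilde B_t$ with $D^e(Z)\neq0$,
$$
\log|D^e(Z)|+j\log|\sigma^e(Z)|\leq\log\sup_{V_1}|D|+j\int\log\chi(C|1+t-\zeta|)\,d\mu_t.
$$
Divide by $j$, let $j\to\infty$, and use Jensen's inequality. This gives
$$
|\sigma^e(Z)|\leq\int\chi(C|1+t-\zeta|)\,d\mu_t.
$$
So $\sigma^e$ is bounded, and hence holomorphic on $\widetilde\Gamma$. Since $\mu_t$ tends to the point mass at $1$,
\begin{equation}\label{e:limsup}
\limsup_{t\to0}\,\sup_{\widetilde B_t}|\sigma^e|\leq\lim_{r\to0}\chi(r).
\end{equation}

Given an entire function $g$, define $\sigma_i\in\mathcal R$ by $\prod_j(X-g(x_j))=\sum_i\sigma_iX^{k-i}$. Then $\sum_i((D\sigma_i)\circ f)\,g^{k-i}=0$ on $U$. Extend this identity to $\Gamma$ and divide by $D^e\circ F$. We obtain the equation in \eqref{e:int} for the functions $\sigma_i^e$. The bound in \eqref{e:int} follows from \eqref{e:limsup}, because the points $x_j(y)$ approach $K$ as $y\to0$.
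\end{proof}

The last ingredient leads from a nonflat Jacobian to transversality. In \cite{ES12}, this step is made by unique factorization of formal series at $p$. Minimality is not visible in the Taylor series of $M$, so we use an estimate at nearby points instead.

\begin{Lem}\label{l:real}
Let $J$ be a smooth CR function that is not flat at $p$. Suppose that $J=\alpha\beta$ near $p$, with $\alpha,\beta$ smooth, $\alpha$ real, and $\alpha(p)=0$. Then $\alpha$ vanishes on the orbit of $p$ in some open neighborhood, and $M$ is not minimal at $p$.
\end{Lem}

\begin{proof}
Let $m\geq1$ and $l\geq m$ be the orders of vanishing of $\alpha$ and $J$ at $p$. Let $\|u\|_q$ be the norm of the $(m-1)$-jet of $u$ at $q$, in fixed real coordinates.

Choose linear coordinates $Z=(z,w)\in\bC^n\times\bC^{N-n}$ with $T^c_pM=\{w=0\}$. The forms $dz,dw,d\bar z$ are a frame of $\bC T^*M$ near $p$. The dual frame $Y_1,\dots,Y_{N+n}$ consists of commuting vector fields, and the last $n$ of them span $T^{0,1}M$. Let $L$ be one of these $n$ fields. We shall prove that
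\begin{equation}\label{e:gron}
\|L\alpha\|_q\leq C\|\alpha\|_q\quad\text{for $q$ near $p$}.
\end{equation}

Let $Y$ be a linear combination of the $Y_j$, with constant coefficients, such that $Y^m\alpha(p)\neq0$ and $Y^lJ(p)\neq0$. Such combinations form a dense open set. Hence the powers $Y^i$, $i<m$, of finitely many of them span all polynomials of degree $<m$ in the $Y_j$. It therefore suffices to bound $Y^iL\alpha(q)$, $i<m$, for each such $Y$.

Put $R=2ml$. For a smooth function $u$, define a polynomial on $\bC^2$ by
$$
u_q(t,s)=\sum_{i+j\leq R}Y^iL^ju(q)\,\frac{t^is^j}{i!\,j!}.
$$
Since $LJ=0$, the polynomial $J_q$ does not depend on $s$. By the Leibniz rule,
\begin{equation}\label{e:leib}
|\alpha_q(t,s)\beta_q(t,s)-J_q(t)|\leq C(|t|+|s|)^{R+1}\qquad(|t|,|s|\leq1).
\end{equation}
Here and below, constants are independent of $q$. By Weierstrass preparation, on a fixed bidisc $|t|\leq r$, $|s|\leq r'$ and for all $q$ near $p$, we have
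$$
\alpha_q=eP,\quad P(t,s)=t^m+\sum_{i<m}c_i(s)t^i,\qquad J_q=e_1P_1.
$$
The polynomial $P_1(t)$ is monic of degree $l$, and the roots of $P$ and $P_1$ lie in $|t|<r/2$. The holomorphic functions $e^{\pm1}$ and $e_1^{\pm1}$ are uniformly bounded, by the maximum principle in $t$.

Take any $\delta$ with $\|\alpha\|_q<\delta<r'/2$. From $P=e^{-1}\alpha_q$ we get $|c_i(0)|\leq C\delta$, and hence $|c_i(s)|\leq C\delta$ for $|s|\leq\delta$. For these $s$, every root $\tau$ of $P(\cdot,s)$ satisfies $|\tau|\leq C\delta^{1/m}$. Then \eqref{e:leib} gives $|P_1(\tau)|\leq C\delta^{2l}$. So $\tau$ lies in the union of the $l$ closed discs of radius $C\delta^2$ centered at the roots of $P_1$.

This union does not depend on $s$, and its components have diameter $O(\delta^2)$. By continuity, the number of roots of $P(\cdot,s)$ in each component is constant for $|s|\leq\delta$. Hence $|c_i(s)-c_i(0)|\leq C\delta^2$ there, and the Cauchy estimate gives $|c_i'(0)|\leq C\delta$. Now compare the coefficients of $t^i$, $i<m$, in the identity $\partial_s\alpha_q=P\,\partial_se+e\,\partial_sP$ at $s=0$. We find $|Y^iL\alpha(q)|\leq C\delta$. Letting $\delta$ decrease to $\|\alpha\|_q$ proves \eqref{e:gron}.

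Since $\alpha$ is real, \eqref{e:gron} also holds with $\bar L$ in place of $L$. The commutator of a vector field with a differential operator of order $<m$ again has order $<m$. So, along an integral curve of a section of $T^cM$ near $p$, the derivative of the $(m-1)$-jet of $\alpha$ is bounded by a constant times the norm of that jet. By Gronwall's inequality, the jet vanishes on the orbit of $p$ in a small neighborhood. This orbit is not open, because $\alpha$ is not flat at $p$. By (F1), $M$ is not minimal at $p$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:compact}$]
If $M$ is open in $\bC^N$ the statement is classical, so we assume that it is not. Let $f(K)=\{\tp\}$, and orient $\tM$ near $\tp$. The orbits of the points of $K$ are open and $K$ is connected, so $K$ lies in a single open orbit. By (F3), applied to $J$, the regular points of $f$ are dense in that orbit.

For $x\in K$, let $U_x$ be the orbit of $x$ in a small oriented neighborhood; it is open. Let $U_x^+$ and $U_x^-$ be the sets of regular points of $U_x$ at which $f$ preserves and reverses orientation, respectively. The function equal to $J^2$ on $U_x^\pm$ and to $0$ elsewhere in $U_x$ is $C^1$ and CR, since $J=0$ on the boundary of $U_x^\pm$. By (F3), each of the disjoint open sets $U_x^\pm$ is empty or dense. So exactly one orientation of $U_x$ makes $f$ orientation preserving at all regular points. By density, these orientations agree on overlaps.

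By (F5), there are neighborhoods $U\subset\bigcup_xU_x$ of $K$ and $V$ of $\tp$ that satisfy the hypotheses of Proposition \ref{p:proper}. Choose them so that the degree of $f\colon U\to V$ is least. Then $U\cap f^{-1}(\tp)=K$. Otherwise this compact set would be disconnected. After shrinking $V$, its preimage in $U$ would then split into two open pieces of positive degree, one of them containing $K$, contrary to our choice.

Let $p$ be an exposed point of $K$. By Proposition \ref{p:proper} and Lemma \ref{l:int}, $f$ is finite at $p$ and $J$ is not flat there. Thus $p$ is isolated in its fiber, and $K=\{p\}$. By \eqref{e:factor} and Lemma \ref{l:real}, $\alpha(p)\neq0$, so $f$ is CR transversal at $p$.
\end{proof}

\section{CR transversality along orbits}\label{s:orbit}

To apply Theorem \ref{t:compact} to local orbits, we must know that they have the same dimension. This will follow from the next lemma.

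\begin{Lem}\label{l:onto}
Let $S$ and $\tS$ be smooth generic submanifolds of the same CR dimension, and let $f\colon S\to\tS$ be a proper smooth CR mapping that is an immersion on a dense set. Then $f(S)$ is a union of CR orbits of $\tS$.
\end{Lem}

\begin{proof}
Let $\widetilde X$ be a smooth section of $T^c\tS$, with flow $\phi_s$. Let $x_0\in S$, and suppose that $\phi_s(f(x_0))$ is defined for $0\leq s\leq T$. Since $f(S)$ is closed, it suffices to find $x_1$ arbitrarily close to $x_0$ with $\phi_T(f(x_1))\in f(S)$.

Let $m=\dim S$, and let $\Sigma$ be the closed set where $df|_{T^cS}$ is not injective. On $\Sigma$ the kernel of $df$ contains a complex line, so $\rk df\leq m-2$. Off $\Sigma$, $df$ maps $T^cS$ isomorphically onto $T^c\tS$. Hence there is a smooth vector field $X$ on $S\setminus\Sigma$ with $df(X)=\widetilde X\circ f$.

Choose a small open set $S_1$ close to $x_0$, and a real linear mapping $\pi$ to $\bR^m$, such that $\pi\circ f$ is a diffeomorphism of $S_1$ onto an open set. Consider
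$$
\Theta(x,s)=\pi(\phi_{-s}(f(x))),
$$
defined on an open subset of $S\times\bR$. Its rank is at most $m-1$ when $x\in\Sigma$. By Sard's theorem, there is $x_1\in S_1$ such that $\pi(f(x_1))$ is a regular value of $\Theta$. The arc $\{\phi_s(f(x_1)):0\leq s\leq T\}$ then misses $f(\Sigma)$, so its preimage is a compact subset of $S\setminus\Sigma$. The integral curve of $X$ through $x_1$ stays in this preimage. It therefore exists for $0\leq s\leq T$, and its endpoint is mapped to $\phi_T(f(x_1))$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:orbit}$]
(a) The mapping $f$ sends curves tangent to $T^cM$ to curves tangent to $T^c\tM$. Since $S$ is minimal at $p$, (F1) and (F2) show that $f$ maps a neighborhood of $p$ in $S$ into $\tS$. By (F5) with $K=\{p\}$, there are arbitrarily small representatives for which $f\colon S\to\tS$ is proper. We regard them as generic submanifolds, by (F2).

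Because $f$ is light, the rank theorem shows that $f|_S$ is an immersion on a dense open set. So $\dim S\leq\dim\tS$. By Lemma \ref{l:onto} and the minimality of $\tS$ at $f(p)$, the image $f(S)$ contains a neighborhood of $f(p)$ in $\tS$. Hence the dimensions are equal. The Jacobian of $f|_S$ is then nonzero on a dense set, and Theorem \ref{t:compact} applies with $K=\{p\}$.

(b) Let $X$ be a smooth section of $T^cM$, and let $p$ be any point. We show that $\rk\nu_x$ is constant near $p$ on the integral curve of $X$ through $p$. The computation is the usual one with the partial connection on the normal bundle of an orbit; compare \cite{Tu94}.

Let $r$ and $\tilde r$ be columns of defining functions for $S$ in $M$ and for $\tS$ in $\tM$. (They are empty if the local orbit is open.) Near $p$,
\begin{equation}\label{e:Lambda}
\tilde r\circ f=\Lambda r
\end{equation}
for a smooth matrix $\Lambda$, which along $S$ represents the map $TM/TS\to T\tM/T\tS$ induced by $df$. By (a), for $x\in S$ near $p$ the normal map sends $T_xS/T^c_xM$ isomorphically onto $T_{f(x)}\tS/T^c_{f(x)}\tM$. Therefore
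\begin{equation}\label{e:rank}
\rk\nu_x=\dim S-2n+\rk\Lambda(x).
\end{equation}

Since $X$ is tangent to $S$, we have $Xr=Qr$ for a smooth matrix $Q$. Also, $df(X)$ is a combination, with smooth coefficients on $M$, of a frame of $T^c\tM$, and this frame is tangent to $\tS$. So $X(\tilde r\circ f)=\widetilde Q\,(\tilde r\circ f)$ for a smooth matrix $\widetilde Q$. Applying $X$ to \eqref{e:Lambda} gives $(X\Lambda+\Lambda Q-\widetilde Q\Lambda)r=0$. Hence
$$
X\Lambda=\widetilde Q\Lambda-\Lambda Q\quad\text{on }S.
$$
Along an integral curve, a solution of this equation has the form $G_1\Lambda(p)G_2$ with $G_1,G_2$ invertible. So its rank is constant, and by \eqref{e:rank} so is $\rk\nu_x$.

It follows that $\rk\nu_x$ is constant on each orbit $\mathcal O$. Since $f$ is light, $f|_{\mathcal O}$ is an immersion at some point $x$. There $df(T^c_xM)=T^c_{f(x)}\tM$, so $\nu_x$ is injective on $T_x\mathcal O/T^c_xM$. This gives the lower bound.
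\end{proof}

\section{Applications to multiplicity and to proper holomorphic mappings}\label{s:appl}

We first identify the multiplicity with a number of preimages.

\begin{Lem}\label{l:mult}
Let $M,\tM\subset\bC^N$ have the same dimension, and let $f$ be CR transversal and finite at $p$. Then almost every point of $\tM$ near $f(p)$ has exactly $\mult_pf$ preimages near $p$. In particular, if $f$ is injective near $p$, then $f'(p)$ is invertible.
\end{Lem}

\begin{proof}
By Borel's theorem, $f$ has a smooth extension $G$ to a neighborhood of $p=0$ in $\bC^N$ with Taylor series $\hat f$. Let $m=\mult_0f$. For large $l$, the polynomial mapping $\hat f_l$ has multiplicity $m$ and satisfies $|\hat f_l(Z)|\geq c|Z|^m$ near $0$. So $G$ has the same local degree as $\hat f_l$, namely $m$.

If $\tilde\rho$ defines $\tM$, then $\tilde\rho\circ G$ defines $M$, by transversality. In suitable real coordinates we thus have $G(x,y)=(G_1(x,y),y)$ with $G_1(x,0)=f(x)$. Hence $f$ has local degree $\pm m$. Since $\alpha(0)\neq0$, the real Jacobian $\alpha|\det b|^2$ does not change sign near $0$. Each nearby regular value therefore has $m$ preimages.
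\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:domain}$]
Let $M=\partial\Omega$, $\tM=\partial\widetilde\Omega$, and $f=F|_M$. Since $F$ is proper, $\det F'\not\equiv0$, so $J$ vanishes on no open subset of $M$. At a regular point, $F$ is an orientation preserving local diffeomorphism taking $\Omega$ to $\widetilde\Omega$, so $f$ preserves the boundary orientations. Proposition \ref{p:proper} thus applies with $V$ a component of $\tM$ and $U=f^{-1}(V)$. By Lemma \ref{l:int}(a), $J$ is not flat at any minimal point of $M$.

Suppose that the compact set $E$ where $J$ is flat is nonempty, and let $p\in E$ have maximal norm. Then $M$ is not minimal at $p$, so its local orbit $S$ is a complex hypersurface. Each CR function $\partial^\kappa J$ is holomorphic on $S$ and flat at $p$, so it vanishes on $S$ near $p$. Thus $S\subset E$ near $p$, which contradicts the maximum principle for $|Z|^2$ on $S$. Hence $J$ is nowhere flat.

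Next suppose that the compact set where $f$ is not CR transversal is nonempty, and let $p$ be a point of maximal norm in it. By Lemma \ref{l:real}, $M$ is not minimal at $p$, and this set contains the germ of the complex hypersurface $S$. We reach the same contradiction. So $f$ is CR transversal everywhere.

Fix $\tp\in\tM$, and let $K$ be a nonempty open and closed subset of $f^{-1}(\tp)$. For a small ball $\widetilde B$ about $\tp$, the part of $F^{-1}(\widetilde\Omega\cap\widetilde B)$ near $K$ is a branched cover of the connected set $\widetilde\Omega\cap\widetilde B$, of some degree $k\geq1$. It follows that $f^{-1}(\tp)$ has at most $\deg F$ components, and we may take $K$ to be any one of them.

Let $p$ be an exposed point of $K$, and $v$ the inner normal at $p$. By transversality, $F'(p)v$ points strictly into $\widetilde\Omega$. For suitable constants we thus have $\Gamma\subset\Omega$ and $\widetilde\Gamma\subset\widetilde\Omega\cap\widetilde B$ in Definition \ref{d:int}, and (I1) holds. The elementary symmetric functions of $g$ over the $k$ sheets give (I2). By Lemma \ref{l:int}(b), $f$ is finite at $p$, and so $K=\{p\}$. Every point of $M$ lies in such a component, so $f$ is finite everywhere.

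If $\deg F=1$, this shows that $f$ is injective. Lemma \ref{l:mult} then gives $\det F'\neq0$ on $M$, which proves the last assertion.
\end{proof}

\section{Closing remarks and proof of Theorem \ref{t:main}}\label{s:last}

\begin{proof}[Proof of Theorem $\ref{t:main}$]
If $\tM$ is minimal at $f(p)$, then $M$ is minimal at $p$ by Theorem \ref{t:orbit}(a). So in both cases the orbit of $p$ is open, and $f$ is CR transversal at $p$ by Theorem \ref{t:orbit}(b).

To prove finiteness, let $p=f(p)=0$, and write $H=\hat f$. Let $\rho(Z,\zeta)$ and $\tilde\rho(Z,\zeta)$ be the complexified Taylor series of defining functions of $M$ and $\tM$. The ring of Taylor series of smooth functions on $M$ at $0$ is $\bC[[Z,\zeta]]/(\rho)$. Let $I$ be the ideal in it generated by the components of $f$ and $\bar f$. By \eqref{e:rank}, the matrix $\Lambda(0)$ is invertible, so by \eqref{e:Lambda} the ideal $I$ contains the defining functions of the local orbit $S$. Since $f|_S$ is finite, $I$ has finite codimension. That is, the ideal $(\rho,H(Z),\bar H(\zeta))$ has finite codimension in $\bC[[Z,\zeta]]$.

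We have $\tilde\rho(H(Z),\bar H(\zeta))=c(Z,\zeta)\rho(Z,\zeta)$, and the matrix $c(0)$ is invertible by CR transversality. So the components of $\rho$ lie in the ideal $(H(Z),\bar H(\zeta))$, which therefore has finite codimension. Setting $\zeta=0$ shows that $H$ is finite. The count of preimages is Lemma \ref{l:mult}.
\end{proof}

Some hypothesis on the orbits is needed in Theorem \ref{t:main}. Let $M=\tM=\bC\times\bR$ and $f(z,s)=(z,\psi(s))$, where $\psi$ is a smooth homeomorphism of $\bR$ that is flat at $0$. Along the orbit $s=0$, the mapping is neither finite nor CR transversal, and equality holds in Theorem \ref{t:orbit}(b).

The hypothesis on the Jacobian is needed in Theorem \ref{t:compact}. The mapping $(z,w)\mapsto(w,0)$ from $\{\im w=|z|^2\}$ to $\bC\times\bR$ has the fiber $\{0\}$, but is not CR transversal. The next example shows that compactness of $K$ is needed too.

\begin{Ex}\label{ex:main}
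Let $\chi$ be a smooth function with compact support in $(-\pi,\pi)$, equal to $1$ on $[-3\pi/4,3\pi/4]$. Using principal branches, put
$$
g(w)=\chi(\arg(-iw))\exp\big(-(-iw)^{-1/2}\big),\qquad g(0)=0.
$$
Then $g$ is smooth on $\bC$, flat at $0$, and holomorphic without zeros in the sector $W=\{\im w>-|\re w|\}$. In particular $g(w)/|w|^2$ is smooth and flat at $0$. Near $0\in\bC^3$, define smooth hypersurfaces by
\begin{align*}
M&\colon\ \im w=|z_1|^2+|w|^{-2}\im(z_2g(w)),\\
\tM&\colon\ \im\tilde w=|\tilde z_2|^2(\im\tilde z_2-|\tilde z_1|^2).
\end{align*}
They are of type $2$ and $3$ at $0$, respectively, and hence of finite type nearby. On $M$ we have $\im w\geq-|w|^2$, so $w\in W\cup\{0\}$. Since $\bar\partial g=0$ on this set,
$$
f(z_1,z_2,w)=(z_1,w,z_2g(w))
$$
is a smooth CR mapping, and it sends $M$ into $\tM$. Its Jacobian $-g(w)$ vanishes on $M$ only along the complex line $z_1=w=0$, which is the fiber over $0$. Off this line, $f$ is injective. But the image of $df_0$ lies in $\{\tilde w=0\}=T^c_0\tM$, so $f$ is not CR transversal at $0$.
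\end{Ex}

We end with two questions that we have not settled. In Example \ref{ex:main} the fiber is a complex curve, which cannot pass through a minimal point of a hypersurface in $\bC^2$.
\medskip

{\bf Question 1:} {\it Let $f$ be a smooth CR mapping between smooth hypersurfaces of $\bC^2$. If the source is minimal at $p$ and $\Jac f$ does not vanish identically near $p$, must $f$ be CR transversal at $p$?}
\medskip

The second asks for an analogue of Theorem \ref{t:domain} in higher codimension. The answer is yes if $f$ is light, by Theorem \ref{t:main}, or if $M$ is minimal at every point, by Theorem \ref{t:compact}.
\medskip

{\bf Question 2:} {\it Let $f\colon M\to\tM$ be a proper smooth CR mapping between generic submanifolds of $\bC^N$ of the same dimension, with $\Jac f\not\equiv0$. If $M$ is a single CR orbit, must $f$ be CR transversal everywhere?}

\end{document}
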